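\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\textup{i}}
\newcommand{\M}{\mathrm M}
\newcommand{\Mr}{\mathrm M_{ren}}
\newcommand{\bS}{\mathbf S}
\newcommand{\tS}{\mathbf{\tilde S}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[The kernel of the elliptic Fourier transformation]
{The kernel of the elliptic Fourier transformation and representations
of the elliptic modular double}
\author{Claude}
\date{Autonomous unpublished manuscript}

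\begin{abstract}
We determine, for every complex spin $g$, the kernel of the elliptic Fourier
transformation $\M(g)$, the intertwiner of the elliptic modular double with
incommensurate $1,2\eta,\tau$. Let $\Lambda$ be the lattice of spins
$n\eta+m\tau/2+k/2$ with $n,m>0$. On $\Lambda$, the products of theta functions
found by Derkachov and Spiridonov exhaust the even holomorphic zero modes, and all
meromorphic zero modes are expressed through logarithmic derivatives of the elliptic
gamma function. At the other spins with $\im g>0$, the kernel is spanned by the
integrand of $\M(-g)$ and its derivatives. This yields new holomorphic zero modes
on the lattice $\frac12\Lambda$. We also classify the finite-dimensional invariant
spaces of meromorphic functions and all finite-dimensional irreducible
representations of the double, and we find the image of $\M(g)$ on the largest
invariant space of even holomorphic functions.
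\end{abstract}

\maketitle

\tableofcontents

\section{The elliptic modular double}

The Sklyanin algebra \cite{skl} comes from the Yang--Baxter equation of the
eight-vertex model. Its generators $\bS^0,\dots,\bS^3$ obey the relations
$$
[\bS^i,\bS^j]=\ii(\bS^0\bS^k+\bS^k\bS^0),\qquad
[\bS^0,\bS^i]=\ii\,\frac{J_k-J_j}{J_i}(\bS^j\bS^k+\bS^k\bS^j).
$$
Here $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$, and the constants
$J_i=\theta_{i+1}(2\eta|\tau)\theta_{i+1}(0|\tau)/\theta_{i+1}^2(\eta|\tau)$ are
built from the Jacobi theta functions. By analogy with Faddeev's modular double
\cite{fad}, Spiridonov \cite{spi08} adjoined a second copy of this algebra, with
$2\eta$ and $\tau$ interchanged and with generators $\tS^\beta$ satisfying
\begin{equation}\label{cross}
\bS^\alpha\tS^\beta=\epsilon_\alpha\epsilon_\beta\,\tS^\beta\bS^\alpha,
\qquad \epsilon_0=\epsilon_3=1,\quad \epsilon_1=\epsilon_2=-1 .
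\end{equation}
The resulting algebra is the \emph{elliptic modular double}. For each spin $g\in\C$
it acts by the difference operators
$\bS^\alpha(g)=\varphi_\alpha(z)e^{\eta\partial_z}+\varphi_\alpha(-z)e^{-\eta\partial_z}$, where
\begin{equation}\label{phi}
\varphi_\alpha(z)=\ii^{\delta_{\alpha,2}}e^{-\pi\ii\eta-2\pi\ii z}\,
\theta_{\alpha+1}(\eta|\tau)\,\frac{\theta_{\alpha+1}(2z-g+\eta|\tau)}{\theta_1(2z|\tau)},
\end{equation}
and by the operators $\tS^\alpha(g)$ obtained from them by the same interchange.

We mostly use the multiplicative variables
$$
p^{1/2}=e^{\pi\ii\tau},\quad q^{1/2}=e^{2\pi\ii\eta},\quad Z=e^{2\pi\ii z},\quad
s=t^{-1}=e^{2\pi\ii g},\quad \mu=\frac{s^2}{pq}.
$$
All functions are functions of $Z\in\C^*$, and $f$ is called \emph{even} if
$f(Z^{-1})=f(Z)$. As in \cite{DS2}, we assume throughout that $|p|,|q|<1$ and that
$1,2\eta,\tau$ are incommensurate, i.e.,
\begin{equation}\label{incomm}
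p^jq^k\neq1\qquad\text{for all integers }(j,k)\ne(0,0).
\end{equation}
Put
$$
\cG=p^{\Z}q^{\Z},\qquad \cP=\{p^jq^k:\ j,k\ge0\},\qquad \cP_+=pq\,\cP,\qquad
\Sigma=\{a:\ a^2\in\cP_+\}.
$$
With $(x;p)_\infty=\prod_{j\ge0}(1-xp^j)$, the theta function and the elliptic gamma
function are
$$
\theta(x;p)=(x;p)_\infty(p/x;p)_\infty,\qquad
\Gamma(x)=\prod_{\gamma\in\cP}\frac{1-pq\gamma/x}{1-\gamma x}.
$$
Several arguments or a sign $\pm$ inside $\theta$ or $\Gamma$ denote a product. We have
\begin{equation}\label{gamma}
\Gamma(qx)=\theta(x;p)\Gamma(x),\qquad \Gamma(px)=\theta(x;q)\Gamma(x),\qquad
\Gamma(x,pq/x)=1.
\end{equation}
By \eqref{incomm}, $\Gamma$ has simple poles on $\cP^{-1}$ and simple zeros on $\cP_+$.

It is convenient to use Rains' description of the linear span of the $\bS^\alpha(g)$
(see \cite{RR,ros}). This span consists of the operators
\begin{equation}\label{Delta}
[\Delta_\varphi f](Z)=\varphi(Z)f(q^{1/2}Z)+\varphi(Z^{-1})f(q^{-1/2}Z),
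\qquad\varphi\in\cF,
\end{equation}
where $\cF$ is the four-dimensional space of functions with $\varphi(pZ)=\mu\varphi(Z)$
such that $\theta(Z^2;p)\varphi(Z)$ is holomorphic. Its elements are the constant
multiples of
\begin{equation}\label{zeros}
\frac{\theta(Z/c_1,Z/c_2,Z/c_3,Z/c_4;p)}{Z^2\,\theta(Z^2;p)},\qquad c_1c_2c_3c_4=p\mu .
\end{equation}
The span of the $\tS^\alpha(g)$ is obtained by interchanging $p$ and $q$, with the same $\mu$.

\section{The intertwining operator and its kernel}

For $|t|<|Z|<|t|^{-1}$, the elliptic Fourier transformation \cite{spi04} and its
renormalized version are given by
\begin{equation}\label{M}
\M(g)=\frac{\Mr(g)}{\Gamma(t^2)},\qquad
[\Mr(g)f](Z)=\int_\T K_t(Z,X)f(X)\,d\nu(X),
\end{equation}
where $\T$ is the unit circle and
$$
K_t(Z,X)=\Gamma(tZ^{\pm1}X^{\pm1}),\qquad
d\nu(X)=\frac{(p;p)_\infty(q;q)_\infty}{4\pi\ii\,\Gamma(X^{\pm2})}\,\frac{dX}{X}.
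$$
The integral sees only the even part of $f$. We therefore work with the space $\cM$
of even meromorphic functions on $\C^*$ without poles on $\T$, and with its subspace
$\cH$ of holomorphic functions. The other values of $g$ and $Z$ are reached by
analytic continuation (Sec.~\ref{sec:cont}).

Derkachov and Spiridonov \cite{DS1} proved the intertwining relations
\begin{equation}\label{inter}
\M(g)\bS^\alpha(g)=\bS^\alpha(-g)\M(g),\qquad \M(g)\tS^\alpha(g)=\tS^\alpha(-g)\M(g).
\end{equation}
In \cite{DS2} they studied the spins in
$$
\Lambda=\{n\eta+\tfrac m2\tau+\tfrac k2:\ n,m\in\Z_{>0},\ k\in\Z\},
$$
that is, the case $s^2=q^np^m\in\cP_+$. Let $\Theta_n(p)$ be the $n$-dimensional
space of even theta functions spanned by the products
$\prod_{i=1}^{n-1}\theta(c_iZ^{\pm1};p)$, and let
$$
V_{n,m}=\Theta_n(p)\,\Theta_m(q).
$$
(A product of spaces always means the span of the products of their elements.) The main
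result of \cite{DS2} is that for $g\in\Lambda$ the operator $\M(g)$ is a
finite-difference operator which annihilates $V_{n,m}$, and that $V_{n,m}$ is
invariant under the double.

The invariant spaces $V_{n,m}$ were also found by Rains and Ruijsenaars \cite{RR}.
They were later used to construct R-matrices \cite{CDS}; see \cite{MZ} for recent work
on the double. As for the kernel, \cite{DS2} proves an inclusion and leaves the
description of the whole kernel as an open problem. Ruijsenaars \cite{rui} showed
that the kernel is trivial for positive $p,q$ and an interval of positive $t$.
We solve the problem for all $g$.

Put $\psi(Z)=Z\partial_Z\log\Gamma(Z)$, and let $\cN$ be the span of the functions
$$
\psi(aZ)-\psi(bZ),\qquad (Z\partial_Z)^r\psi(aZ),\qquad a,b\in\C^*,\quad r\ge1 .
$$

\begin{theorem}\label{thm:ker}
\textup{(a)} Let $g\in\Lambda$, $s^2=q^np^m$. The kernel of $\M(g)$ in $\cH$ is exactly
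$V_{n,m}$. The kernel of this difference operator in the space of all meromorphic
functions on $\C^*$ is $V_{n,m}\,\cN$.

\textup{(b)} Let $\im g>0$ and $g\notin\Lambda$. The kernel of $\M(g)$ in $\cM$ is the
linear span of the functions
\begin{equation}\label{span}
Z\mapsto\partial_Y^r\,\Gamma(sY^{\pm1}Z^{\pm1}),\qquad r\ge0,\quad |s|<|Y|<|s|^{-1}.
\end{equation}
The kernel in $\cH$ is zero unless $s^4=q^Np^L$ with integers $N,L\ge2$. In that case it
has dimension $(N-1)(L-1)$, and a basis is formed by the products of theta functions
\begin{equation}\label{half}
\Gamma(aZ^{\pm1},bZ^{\pm1}),\qquad \{a,b\}\subset\Sigma,\quad ab=s^2 .
\end{equation}

\textup{(c)} Let $\im g\le0$ and $-g\notin\Lambda$. Then $\M(g)$ is injective on $\cM$.
If $\im g<0$, it is injective on all even functions in $L^1(\T)$.

\textup{(d)} Let $-g\in\Lambda$, $t^2=q^np^m$, so that $\M(g)$ has a pole. Then $\Mr(g)$
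has image $V_{n,m}$, and its kernel consists of the $f$ with $\int_\T vf\,d\nu=0$ for
all $v\in V_{n,m}$.
\end{theorem}

Part (d) is easy and was anticipated in \cite[Sec.~8]{DS2}. Part (b) shows that
holomorphic zero modes are not confined to $\Lambda$. For example,
$$
\M(\eta+\tfrac\tau2+\tfrac14)\,1=0,\qquad
\M(\tfrac32\eta+\tfrac\tau2)\,\theta_3(z|\tau)=
\M(\tfrac32\eta+\tfrac\tau2)\,\theta_4(z|\tau)=0 .
$$

Theorem \ref{thm:ker} is proved in Secs.~\ref{sec:cont}--\ref{sec:lat}. We then show
that the $V_{n,m}$ are the only finite-dimensional invariant spaces
(Theorem \ref{thm:inv}), list the finite-dimensional irreducible representations of the
abstract double (Theorem \ref{thm:irr}), and find the image of $\M(g)$
(Theorem \ref{thm:exact}).

\section{Analytic continuation in the spin}\label{sec:cont}

For $f\in\cM$, let $\Pi_f$ be the set of all $a$ with $|a|<1$ such that either
$a^2\in\cP$, or $a\in c\,\cP$ for a pole $c$ of $f$ with $|c|<1$. This set accumulates
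only at $0$. The next lemma is the usual analysis of contour pinching;
compare \cite{rains}.

\begin{lemma}\label{lem:cont}
The function $[\M(g)f](Z)$ continues meromorphically to all $(t,Z)\in(\C^*)^2$. Its poles
lie on the curves $Z^{\pm1}=ta$, $a\in\Pi_f$, and on the lines $t^2\in\cP_+$. The poles
on these lines come from the factor $1/\Gamma(t^2)$.
\end{lemma}

\begin{proof}
Call the points $X=tZ^{\pm1}\gamma$, $\gamma\in\cP$, and the poles of $f$ in the unit
disc \emph{inner}, and call their reciprocals \emph{outer}. As long as no inner point is
outer, the integral is continued holomorphically by using a cycle that winds once around
$0$ and the inner points, and does not wind around the outer points. Replace this cycle
by a circle $|X|=R$ with $R$ close to $1$. Then
\begin{equation}\label{cont}
[\Mr(g)f](Z)=\int_{|X|=R}K_t(Z,X)f(X)\,d\nu(X)
+\sum_{\gamma,\pm}c^\pm_\gamma(t,Z^{\pm1})\,f(tZ^{\pm1}\gamma).
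\end{equation}
The sum is finite, and $c_\gamma^\pm(t,Z)$ is a constant multiple of
$$
\Gamma(t^2\gamma,\,t^2Z^2\gamma,\,Z^{-2}\gamma^{-1})\big/\Gamma\bigl((tZ\gamma)^{\pm2}\bigr).
$$
Every point $(t,Z)$ has a neighborhood in which one such formula holds, so the
continuation is meromorphic.

An inner point can be outer only if $t^2\in\cP^{-1}$, or if $Z^{\pm1}=ta$ with
$a\in\Pi_f\cup\{1,-1\}$. For $a=\pm1$ only the pole with $\gamma=1$ is involved. Its
residue is proportional to $\Gamma(t^2,Z^{-2})/\Gamma(t^{-2}Z^{-2})$, or to the same
expression with $Z\to Z^{-1}$, and is regular at a generic point of the curve.
Along $t^2\in\cP^{-1}$ the poles of \eqref{cont} are at most simple, and
$1/\Gamma(t^2)$ cancels them.
\end{proof}

Formula \eqref{cont} also lets us differentiate and continue analytically with respect
to parameters on which $f$ depends. In particular, the relations \eqref{inter} and the
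contiguous relations of \cite[Sec.~3]{DS2}, which hold on $\cH$ for small $|t|$, hold on
$\cH$ identically in $g$. Thus for $g\in\Lambda$ our $\M(g)$ is the difference operator
computed from these contiguous relations in \cite{DS2}.

We shall use the inversion theorem of Spiridonov and Warnaar \cite[Theorem~4.1]{SW}.
It states that if $\max(|p|,|q|)<|s|^2<1$ and $f$ is even and holomorphic in a
neighborhood of the annulus $|s|\le|X|\le|s|^{-1}$, then
\begin{equation}\label{SW}
\Gamma(s^2)f(X)=\int_\T K_s(X,Y)\,[\M(g)f](Y)\,d\nu(Y),\qquad |s|<|X|<|s|^{-1}.
\end{equation}
For a given $f\in\cM$ this applies when $1<|t|<1+\varepsilon$ with $\varepsilon$ small.
By Lemma~\ref{lem:cont}, $\M(g)f$ has no poles on $\T$ in the whole connected region
$0<|t|<1+\varepsilon$, $t^2\notin\cP_+$. Continuing \eqref{SW} over this region with the
help of \eqref{cont}, we get
\begin{equation}\label{left}
\M(-g)\M(g)f=f,\qquad f\in\cM,\quad \im g\le0,\quad -g\notin\Lambda .
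\end{equation}
This proves the first assertion of Theorem \ref{thm:ker}(c). When $|t|$ grows, the poles
of $\M(g)f$ cross $\T$, and residues must be added to \eqref{SW}. We shall see that these
residues account for all zero modes.

\section{Zero modes generated by the integrand}\label{sec:gen}

In this section $|s|<1$ and $s^2\notin\cP_+$. Let $\mathbb A$ be the annulus
$|s|<|Y|<|s|^{-1}$. We first check that the functions \eqref{span} are zero modes.
The elliptic beta integral \cite{spi01} reads
$$
\int_C\prod_{i=1}^6\Gamma(a_iX^{\pm1})\,d\nu(X)=\prod_{i<j}\Gamma(a_ia_j),
\qquad a_1\cdots a_6=pq ,
$$
where $a_ia_j\notin\cP^{-1}$ for all $i,j$, and $C$ separates the sets $a_i\cP$ from
their reciprocals. Take
$$
a_{1,2}=tZ^{\pm1},\qquad a_{3,4}=sY^{\pm1},\qquad a_5a_6=pq,
$$
with $Y\in\mathbb A$ and generic $Z,a_5$. The factors containing $a_5,a_6$ cancel on the
left, and the right-hand side contains $\Gamma(pq)=0$. Hence $\M(g)K_s(\cdot,Y)=0$ for
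$t^2\notin\cP^{-1}$. By \eqref{cont}, this extends by continuity to $t^2\in\cP^{-1}$ and
can be differentiated in $Y$. This vanishing is known \cite{SW,SV}. Our task is to prove
that there are no other zero modes, and for this we need all linear relations among the
functions \eqref{span}.

For $a\in\Sigma$ with $a^2=p^jq^k$, put $a^*=aq^{-k}=p^j/a$ and
\begin{equation}\label{rho}
\rho_a(F)=F(a^*)-\mu^{jk}F(a).
\end{equation}
Note that $|a|<|a^*|<|a|^{-1}$ and $(a^*)^{\pm1}\notin\Sigma$. From \eqref{gamma} and
$\theta(px;p)=-x^{-1}\theta(x;p)$ we find
$$
\Gamma(cp^jq^k,c)=(-c)^{-jk}p^{-kj(j-1)/2}q^{-jk(k-1)/2}\,\Gamma(cp^j,cq^k).
$$
Multiplying the cases $c=sY/a$ and $c=s/(Ya)$ gives, identically in $s$ and $Y$,
\begin{equation}\label{refl}
K_s(a^*,Y)=\mu^{jk}K_s(a,Y).
\end{equation}

Let $\cU$ be the span of the functionals $F\mapsto F^{(r)}(y)$, $y\in\mathbb A$, on even
holomorphic functions in $\mathbb A$, and write $\delta_y(F)=F(y)$. The span of
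\eqref{span} consists of the functions
$$
\Phi_u(X)=u\bigl(K_s(X,\cdot)\bigr),\qquad u\in\cU .
$$
Since $K_s$ is symmetric, \eqref{refl} gives $\Phi_{\rho_a}=0$ for $a\in\Sigma\cap\mathbb A$.

Every $u\in\cU$ is uniquely a sum of components $u_y=u_{1/y}$, one for each pair
$\{y,y^{-1}\}$. The \emph{support} of $u$ is the finite set of $y$ with $u_y\ne0$; it is
stable under $y\mapsto y^{-1}$. A point $y$ of the support is \emph{extreme} if
$y\notin y'\cP$ for every other point $y'$ of the support. Each point of the support lies
in $y\cP$ for some extreme $y$. We call $u$ \emph{reduced} if no component $u_a$ with
$a\in\Sigma$ is a nonzero multiple of $\delta_a$. Any $u$ becomes reduced after
subtracting a linear combination of the $\rho_a$, $a\in\Sigma\cap\mathbb A$.

\begin{lemma}\label{lem:local}
Let $u$ be reduced, let $y$ be an extreme point of its support, and suppose that
$\Phi_u$ is regular at $a=sy$. Then $a\in\Sigma$, the component $u_y$ is a multiple of
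$\delta_y$, and $\rho_a(\Phi_u)$ is finite and nonzero.
\end{lemma}

\begin{proof}
The function $K_s(X,Y)$ can be singular only where $X^{\pm1}\in sY^{\pm1}\cP$. Since
$|a|<1$ and $y$ is extreme, all components other than $u_y$ contribute functions that are
regular at $a$. For the component $u_y$ we use the expansion
$$
K_s(ae^\xi,ye^\upsilon)=\Gamma\bigl(e^{\upsilon-\xi},\ s^2e^{\xi-\upsilon},\
y^{-2}e^{-\xi-\upsilon},\ a^2e^{\xi+\upsilon}\bigr).
$$
This component takes a linear combination of the Taylor coefficients in $\upsilon$. Let
$\upsilon^r$ be the highest power that it involves. Below, $U(\xi,\upsilon)$ denotes a
holomorphic function with $U(0,0)\neq0$.

If $y^2=1$, only even powers occur, and the product equals $U/(\xi^2-\upsilon^2)$.
Then $\Phi_u$ has a pole of order $r+2$ at $a$, contrary to the hypothesis.

So $y^2\neq1$. Since $y^{-1}$ is in the support and $y$ is extreme, $y^2\notin\cP$.
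The product therefore equals
$$
\frac{(\xi+\upsilon)^{d}}{\xi-\upsilon}\,U(\xi,\upsilon),
$$
where $d$ counts how many of the numbers $y^{-2}$, $a^2$ lie in $\cP_+$. Their product is
$s^2\notin\cP_+$, so $d\le1$. The coefficient of $\upsilon^l$ has a pole of exact order
$l+1-d$ at $\xi=0$. Regularity forces $d=1$ and $r=0$, so $u_y=c\,\delta_y$ with $c\ne0$.
As $u$ is reduced, $y^{-1}\notin\Sigma$. Hence $a\in\Sigma$, say $a^2=p^jq^k$.

The function $K_s$ is holomorphic at $(a^*,y')$ for every $y'$ in the support. Indeed,
$a=a^*q^k=p^j/a^*$, so $(a^*)^{\pm1}\in sy'\cP$ would give
$y\in y'(\cP\setminus\{1\})$. By \eqref{refl}, the components other than $u_y$ contribute
nothing to $\rho_a(\Phi_u)$. The function $K_s(\cdot,y)$ takes the value $U(0,0)$ at $a$,
whereas its value at $a^*$ is
$$
\lim_{Y\to y}K_s(a^*,Y)=\mu^{jk}\lim_{Y\to y}K_s(a,Y)=-\mu^{jk}U(0,0).
$$
Thus $\rho_a(\Phi_u)=-2c\,\mu^{jk}U(0,0)\ne0$.
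\end{proof}

In particular, $\Phi_u\ne0$ for every nonzero reduced $u$. Therefore
\begin{equation}\label{rel}
\Phi_u=0\quad\Longleftrightarrow\quad
u\in\operatorname{span}\{\rho_a:\ a\in\Sigma\cap\mathbb A\}.
\end{equation}

\section{The kernel for spins outside the lattice}\label{sec:off}

We can now continue the inversion formula to the whole half-plane $\im g>0$.

\begin{lemma}\label{lem:rem}
Let $|s|<1$, $s^2\notin\cP_+$, and $f\in\cM$. There are $R\in(1,|s|^{-1})$ and $u\in\cU$
such that for all $X\in\T$
\begin{equation}\label{rem}
\Gamma(s^2)f(X)=\int_{|Y|=R}K_s(X,Y)\,[\M(g)f](Y)\,d\nu(Y)+\Phi_u(X).
\end{equation}
\end{lemma}

\begin{proof}
We let the parameter $s$ vary and denote its running value by $\sigma$, $0<|\sigma|<1$.
Let $h_\sigma$ be the corresponding transform of $f$. By Lemma \ref{lem:cont}, its poles
are among the points $a/\sigma$ and $\sigma/a$, $a\in\Pi_f$. These two families are
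disjoint unless $\sigma$ belongs to the discrete set $\{\sigma^2=ab:\ a,b\in\Pi_f\}$.
For the remaining $\sigma$, choose a cycle $C_\sigma$ in the annulus
$|\sigma|<|Y|<|\sigma|^{-1}$ that winds once around $0$ and the first family and does not
wind around the second. Then
$$
\Gamma(\sigma^2)f(X)=\int_{C_\sigma}K_\sigma(X,Y)h_\sigma(Y)\,d\nu(Y),
$$
because both sides are holomorphic in $\sigma$ and, for $|\sigma|$ close to $1$, this is
\eqref{SW}.

Choose $R\in(1,|s|^{-1})$ so that the circle $|Y|=R$ avoids both families at $\sigma=s$.
For $\sigma\neq s$ close to $s$, replace $C_\sigma$ by this circle. We obtain
\begin{equation}\label{usigma}
\Gamma(\sigma^2)f(X)-\int_{|Y|=R}K_\sigma(X,Y)h_\sigma(Y)\,d\nu(Y)
=u(\sigma)\bigl(K_\sigma(X,\cdot)\bigr),
\end{equation}
where $u(\sigma)$ collects the residues. It is a finite sum of derivatives evaluated at
points $(a/\sigma)^{\pm1}$ whose limits lie in $\mathbb A$. The coefficients are
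independent of $X$ and are meromorphic at $\sigma=s$, since $h_\sigma(Y)$ is jointly
meromorphic. By Taylor's formula we may write
$$
u(\sigma)=\sum_{i\ge-r}(\sigma-s)^iu_i,\qquad u_i\in\cU,
$$
in the sense that the Laurent expansion of \eqref{usigma} can be computed term by term.

The left-hand side of \eqref{usigma} is holomorphic at $\sigma=s$. If $r>0$, this gives
$\Phi_{u_{-r}}=0$, so $u_{-r}=\sum c_a\rho_a$ by \eqref{rel}. Let $\rho_a^\sigma$ be the
functional \eqref{rho} with $\mu=\sigma^2/(pq)$. It annihilates $K_\sigma(X,\cdot)$ for
every $\sigma$ near $s$. Hence subtracting $(\sigma-s)^{-r}\sum c_a\rho_a^\sigma$ from
$u(\sigma)$ lowers $r$ and preserves \eqref{usigma}. After finitely many steps $r=0$, and
setting $\sigma=s$ gives \eqref{rem} with $u=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}\textup{(b)}]
If $\M(g)f=0$, then $f=\Phi_u/\Gamma(s^2)$ by \eqref{rem}. Together with
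Sec.~\ref{sec:gen}, this proves the description of the kernel in $\cM$.

For $a\in\Sigma$, the function $\Gamma(aZ^{\pm1})=\Gamma(aZ)/\Gamma(pqZ/a)$ is a product
of theta functions, because the ratio $a^2/(pq)$ of the two arguments lies in $\cP$.
The function \eqref{half} equals $K_s(Z,a/s)$, so it is a holomorphic zero mode.

Conversely, let $\Phi_u$ be holomorphic, with $u\neq0$ reduced. By Lemma \ref{lem:local},
$sy\in\Sigma$ for every extreme $y$. Since $\Sigma\cP\subset\Sigma$, this holds for every
point of the support. The support is stable under inversion, so both $a=sy$ and $b=s/y$
lie in $\Sigma$. In particular, $s^4=a^2b^2=q^Np^L$ with $N,L\geq 2$. An extreme component is
a multiple of $\delta_y$, and it contributes a multiple of \eqref{half}. Removing it
leaves a reduced functional with the same property. By induction, the functions
\eqref{half} span the kernel in $\cH$.

If $s^4=q^Np^L$ with $N,L\ge2$ and $s^2\notin\cP_+$, then $s^2\notin\cG$. So for
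$y=a/s$ with $a\in\Sigma$ we have $y^2\notin\cG$. Hence $a\ne b$, and every combination
of these $\delta_y$ is reduced. The functions \eqref{half} are therefore linearly
independent. There are $2(N-1)(L-1)$ choices of $a$, namely the roots of $a^2=p^jq^k$
with $0<j<L$, $0<k<N$. They give $(N-1)(L-1)$ unordered pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}\textup{(c), (d)}]
In (c) only the $L^1$ statement remains. Changing the sign of $g$, suppose that $|s|<1$,
$s^2\notin\cP_+$, and that an even $F\in L^1(\T)$ satisfies
$\int_\T K_s(X,Y)F(X)\,d\nu(X)=0$ for $Y\in\mathbb A$. Integrating \eqref{rem} against
$F\,d\nu$ gives $\int_\T fF\,d\nu=0$ for every even Laurent polynomial $f$. Hence $F=0$.

In (d) put $c=pq/t$. By \eqref{gamma},
$$
K_t(Z,X)=\prod_{i=0}^{n-2}\theta(cq^ip^{m-1}XZ^{\pm1};p)\prod_{j=0}^{m-2}\theta(cp^jXZ^{\pm1};q),
$$
which is the generating function of $V_{n,m}$ used in \cite{RR,CDS}. Fix a generic $X$
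and put $e_i(Z)=\prod_{l=i}^{i+n-2}\theta(cq^lXZ^{\pm1};p)$ for $0\le i<n$. The values of
these functions at $Z=cq^{n-1}X,\dots,cq^{2n-2}X$ form an invertible triangular matrix,
so the $e_i$ are a basis of $\Theta_n(p)$. Define $\tilde e_j$ by symmetry. Then
$K_t(\cdot,q^ip^jX)$ is a nonzero multiple of $e_i\tilde e_j$. Thus the symmetric tensor
$K_t\in V_{n,m}\otimes V_{n,m}$ is nondegenerate, and (d) follows.
\end{proof}

\section{The kernel for spins on the lattice}\label{sec:lat}

Let $g\in\Lambda$ and $s^2=q^np^m$. Denote by $\cE_p$ the field of meromorphic functions
with $e(pZ)=e(Z)$, and define $\cE_q$ similarly. By \eqref{incomm}, $\cE_p\cap\cE_q=\C$.
We take two facts from \cite[Secs.~5, 6]{DS2}. First,
$$
[\M(g)f](Z)=\sum_{i=0}^n\sum_{j=0}^m c_{ij}(Z)\,f(q^ip^jtZ)
$$
with nonzero meromorphic coefficients. Second, this operator annihilates $\cE_pV_{n,m}$
and $\cE_qV_{n,m}$. We use them to write $\M(g)$ as a product of two divided differences.

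Fix $b$ with $b^2\notin\cG$ and put
$$
w_p=\frac{\theta(Z^{\pm1};p)}{\theta(bZ^{\pm1};p)},\quad
w_q=\frac{\theta(Z^{\pm1};q)}{\theta(bZ^{\pm1};q)},\quad
v_0=\theta(bZ^{\pm1};p)^{n-1}\theta(bZ^{\pm1};q)^{m-1}.
$$
Then $w_p\in\cE_p$ and $w_q\in\cE_q$ are even elliptic functions of order two with simple
poles, and $V_{n,m}$ is spanned by $v_0w_p^iw_q^j$, $0\le i<n$, $0\le j<m$. Define
$$
[AF](Z)=\sum_{i=0}^nA_i(Z)F(q^iZ),\qquad
A_i(Z)=\prod_{0\le l\le n,\ l\ne i}\frac1{w_p(q^iZ)-w_p(q^lZ)} .
$$
Define $B$ and $B_j$ in the same way, with $m$ in place of $n$ and with $p$ and $q$
interchanged. The operators $A$ and $B$ commute.

Put $X=tZ$ and $d_{ij}=c_{ij}(Z)v_0(q^ip^jX)$. For $e\in\cE_q$ and $0\le l<n$ we have
$$
\sum_je(p^jX)\sum_id_{ij}\,w_p(q^iX)^l=0 .
$$
At a fixed generic $X$ the values $e(p^jX)$ can be prescribed arbitrarily, so each inner
sum vanishes. Hence for each $j$ the vector $(d_{ij})_i$ is proportional to $(A_i(X))_i$.
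Together with the symmetric statement, this gives
\begin{equation}\label{AB}
[\M(g)f](Z)=c(Z)\,[AB(f/v_0)](tZ),\qquad c\not\equiv0 .
\end{equation}

Consider the polynomial of degree less than $n$ that takes the values $F(q^iZ)$ at the
nodes $w_p(q^iZ)$, $0\le i<n$. The equation $AF=0$ says that this polynomial is unchanged
by $Z\to qZ$. Therefore
\begin{equation}\label{kerA}
\operatorname{Ker}A=\bigoplus_{i<n}\cE_q\,w_p^i,\qquad
\operatorname{Ker}B=\bigoplus_{j<m}\cE_p\,w_q^j .
\end{equation}
Suppose $F=\sum e_iw_p^i\in\operatorname{Ker}A$ is also annihilated by $B$. Since $B$
commutes with $w_p$ and preserves $\cE_q$, we get $Be_i=0$. So $e_i=\sum_je_{ij}w_q^j$
with unique $e_{ij}\in\cE_p$. By uniqueness the $e_{ij}$ lie in $\cE_q$ as well, so they
are constants. Thus
\begin{equation}\label{cap}
v_0\,(\operatorname{Ker}A\cap\operatorname{Ker}B)=V_{n,m},\qquad \dim V_{n,m}=nm .
\end{equation}

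\begin{proof}[Proof of Theorem \ref{thm:ker}\textup{(a)} for meromorphic functions]
We have $\psi(pZ)-\psi(Z)=\zeta(Z)$, where $\zeta=Z\partial_Z\log\theta(Z;q)$ satisfies
$\zeta(qZ)=\zeta(Z)-1$. By the partial fraction expansion of elliptic functions, the map
$\chi\mapsto\chi(pZ)-\chi(Z)$ sends $\cN$ onto $\cE_q$. Symmetrically,
$\chi\mapsto\chi(qZ)-\chi(Z)$ sends $\cN$ onto $\cE_p$. In particular $\cE_p\subset\cN$,
and every $\chi\in\cN$ satisfies
$$
\chi(q^ip^jZ)=\chi(q^iZ)+\chi(p^jZ)-\chi(Z).
$$
Each term on the right is independent of $i$ or of $j$. By \eqref{AB}, it follows that
$\M(g)$ annihilates $V_{n,m}\cN$.

For the converse we first solve $BG=e$ with $G\in\sum_{j<m}\cN w_q^j$, for a given
$e\in\cE_q$. Write $x_l=w_q(p^lZ)$. The polynomial
$$
Q(Z;x)=e(Z)\,(x_0-x_m)\prod_{l=1}^{m-1}(x-x_l)
$$
has coefficients in $\cE_q$. So there is a polynomial $P(Z;x)$ of degree less than $m$
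in $x$, with coefficients in $\cN$, such that $P(Z;x)-P(pZ;x)=Q(Z;x)$. Put
$G(Z)=P(Z;w_q(Z))$. Since $Q(p^kZ;x_l)=0$ for $1\le k<l\le m$, we have
$$
G(p^lZ)=P(pZ;x_l)\quad(1\le l\le m),\qquad G(Z)=P(pZ;x_0)+Q(Z;x_0).
$$
The $m$th divided difference of $P(pZ;\cdot)$ vanishes, so $BG=B_0\,Q(Z;x_0)=e$.

Now let $ABF=0$. By \eqref{kerA}, $BF=\sum_{i<n}e_iw_p^i$ with $e_i\in\cE_q$. Solve
$BG_i=e_i$ as above. Then $F-\sum_iG_iw_p^i$ lies in
$\operatorname{Ker}B\subset\sum_{j<m}\cN w_q^j$. Hence $v_0F\in V_{n,m}\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}\textup{(a)} for holomorphic functions]
Let $f\in\cH$ be a zero mode. Put $F=f/v_0$ and $H=BF=\sum_{i<n}e_iw_p^i$, where
$e_i\in\cE_q$. By \eqref{cap} and symmetry it suffices to prove that $H=0$.

Suppose that $H\ne0$. On any orbit $cq^{\Z}$ the function $w_p$ takes each value at most
twice, so a nonzero polynomial in $w_p$ has finitely many zeros and poles there. Applying
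this to the leading Laurent coefficient of $\sum e_iw_p^i$, we find
\begin{equation}\label{ord}
\min_i\operatorname{ord}_ce_i=\operatorname{ord}_{cq^l}H
\quad\text{for all but finitely many }l\in\Z .
\end{equation}

Let $c^2\notin\cG$. In view of \eqref{ord} we may assume that
$\theta(bc^{\pm1};p)\ne0$. The nodes $w_q(p^jc)\in\C\cup\{\infty\}$ are distinct. If they
are all finite, $H$ is regular at $c$. If one of them is infinite, then $F$ has a pole of
order at most $m-1$ at the corresponding point $p^jc$, and every term of $BF$ vanishes at
$c$. Thus the $e_i$ are regular at all such $c$, and they all vanish at $b$.

Now let $c^2=q^lp^{-r}\in\cG$. The functions $F$, $w_p$, $w_q$ are regular on $c\,\cG$.
The addition formula
$$
w_q(X)-w_q(Y)=\mathrm{const}\cdot\frac{\theta(XY^{\pm1};q)}{X\,\theta(bX^{\pm1},bY^{\pm1};q)}
$$
shows that, for $j\ne k$, the difference $w_q(p^jZ)-w_q(p^kZ)$ vanishes at $c$ only if
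$j+k=r$, and then to first order. So $H$ has at most simple poles at such points, and by
\eqref{ord} so do the $e_i$. Moreover, the residues of $B_j$ and $B_{r-j}$ at $c$ are
opposite.

Put $F^\vee(Z)=F(q^l/Z)$. Then $[BF^\vee](Z)=H(q^lp^{-m}/Z)$. Since $F$ is even, the same
formula with $l=0$ gives $H(p^{-m}/Z)=H(Z)$, and hence $e_i(p^{-m}/Z)=e_i(Z)$. It follows
that
$$
[B(F+F^\vee)](Z)=\sum_ie_i(Z)\bigl(w_p(Z)^i+w_p(q^l/Z)^i\bigr).
$$
The function $F+F^\vee$ takes equal values at $p^jc$ and $p^{r-j}c$, so the left-hand
side is regular at $c$. Since $w_p(q^l/c)=w_p(c)$, the residue of the right-hand side is
twice the residue of $H$. Thus $H$ is regular wherever $Z^2\in\cG$, and by \eqref{ord} so
are the $e_i$.

The elliptic functions $e_i$ have no poles and vanish at $b$. So they are all zero,
a contradiction.
\end{proof}

\section{Finite-dimensional invariant spaces}\label{sec:inv}

It is natural to ask whether the new zero modes, or any other functions, carry further
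finite-dimensional representations. They do not.

\begin{theorem}\label{thm:inv}
Let $g\in\C$, and let $W\ne0$ be a finite-dimensional space of meromorphic functions on
$\C^*$ that is invariant under all $\bS^\alpha(g)$ and $\tS^\alpha(g)$. Then
$g\in\Lambda$ and $W=V_{n,m}$, where $s^2=q^np^m$. In particular, $V_{n,m}$ is irreducible.
\end{theorem}

The proof uses operators $\Delta_\varphi$ with prescribed zeros of $\varphi$, a device
familiar from \cite{ros}.

\begin{proof}
Call $Z$ \emph{generic} if $Z^2\notin\cG$ and the functions in $W$ have no poles and no
common zeros on the orbit $Zp^{\Z/2}q^{\Z/2}$. Only countably many points are excluded.
A \emph{relation of size} $(k,l)$ is a functional
$$
u=\sum_{i=0}^k\sum_{j=0}^lc_{ij}\,\delta_{q^ip^jZ},\qquad Z\text{ generic},\quad(c_{ij})\ne0,
$$
that vanishes on $W$. There is no relation of size $(0,0)$.

We claim that if $k\ge1$ and $\mu\notin q^{k-1}p^{\Z}$, then a relation of size $(k,l)$
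can be shortened to one of size $(k-1,l)$ on the same orbit. We may assume that some
$c_{kj}\ne0$. Choose $\varphi$ of the form \eqref{zeros} with
$c_1=q^kZ$, $c_2=q^{k-1}Z$, $c_3=Z^{-1}$. The assumption on $\mu$ ensures that
$\varphi(q^{-k}/Z)\neq0$. The functional
$$
u\circ\Delta_\varphi=\sum_{i,j}c_{ij}\Bigl(\mu^j\varphi(q^iZ)\,\delta_{q^{i+1/2}p^jZ}
+\mu^{-j}\varphi(q^{-i}/Z)\,\delta_{q^{i-1/2}p^jZ}\Bigr)
$$
vanishes on $W$. It involves only the points $q^{i+1/2}p^jZ$ with $0\le i<k$, and the
coefficient at $q^{k-1/2}p^jZ$ is $c_{kj}\mu^{-j}\varphi(q^{-k}/Z)$. This proves the claim.
The second half of the double shortens the second index in the same way, provided that
$l\geq1$ and $\mu\notin p^{l-1}q^{\Z}$.

Relations of sizes $(\dim W,0)$ and $(0,\dim W)$ exist at every generic point. They cannot
be shortened to size $(0,0)$, so $\mu\in q^{n-1}p^\Z$ and $\mu\in p^{m-1}q^\Z$ for some
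$n,m\ge1$. By \eqref{incomm}, $\mu=q^{n-1}p^{m-1}$, i.e., $s^2=q^np^m$. Shortening is
then possible whenever $k\neq n$, respectively $l\ne m$. So there is no relation of size
$(n-1,m-1)$, and $\dim W\ge nm$.

Finally, apply the claim to the invariant space $W+V_{n,m}$. Every generic orbit carries
a relation of size $(n,0)$. Discard the countably many orbits that contain zeros of $v_0$.
The relation vanishes on $v_0w_p^i$ for $i<n$, so it is proportional to
$f\mapsto[A(f/v_0)](Z)$. For $f\in W$ the meromorphic function $A(f/v_0)$ therefore has
uncountably many zeros, and so it vanishes. Likewise $B(f/v_0)=0$. By \eqref{cap},
$W\subset V_{n,m}$, and the dimensions give equality.
\end{proof}

\section{Irreducible representations of the abstract double}\label{sec:irr}

We now drop the realization by difference operators. For a single Sklyanin algebra with
$\eta$ of infinite order modulo $\Z+\tau\Z$, Smith and Staniszkis \cite{SS} proved the
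following. Apart from the trivial representation $\bS^\alpha=0$, and up to rescalings
$\bS^\alpha\to\lambda\bS^\alpha$, there are exactly four irreducible representations of
each dimension $n\ge1$, namely those constructed by Sklyanin.

In our conventions, consider the operators $\lambda\bS^\alpha(g)$, $\lambda\in\C^*$, on
the spaces
\begin{equation}\label{E}
E=\theta_3(z|\eta)^{m-1}\,\Theta_n(p),\qquad g=n\eta+\tfrac m2\tau+\tfrac k2,\quad
m\in\{1,2\},\quad k\in\{0,1\}.
\end{equation}
These spaces are invariant \cite[Sec.~5]{DS2}. We need two of their properties.

First, \emph{the polynomials of even degree in the $\bS^\alpha$ give all of $\End E$.}
Suppose that they preserve a subspace $W$ with $0<\dim W<n$, and put
$W'=\sum_\alpha\bS^\alpha W$. Then $W'\neq0$ by \eqref{Delta} and \eqref{zeros}, and the
generators map $W$ to $W'$ and $W'$ to $W$. There is a relation of size $(n-1,0)$ on $W$,
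at a point that is generic for both spaces. Shortening it as in Sec.~\ref{sec:inv} leads
to a relation of size $(0,0)$ on $W$ or on $W'$, which is impossible. The property now
follows from Burnside's theorem.

In particular, the four representations \eqref{E} are irreducible. They remain
inequivalent after rescaling, because the ratio of the two Casimir operators,
$\theta_1(g+\eta|\tau)\theta_1(g-\eta|\tau)/\theta_1^2(g|\tau)$, takes four different
values on them. So they form the list of \cite{SS}.

Second, \emph{there is an involution $I$ of $E$ such that}
\begin{equation}\label{I}
I\,\bS^\alpha=\kappa\,\epsilon_\alpha\,\bS^\alpha I,\qquad \kappa=(-1)^k .
\end{equation}
Indeed, put $[If](z)=r(z)f(z+\frac\tau2)$, where
$$
r(z)=e^{(n-1)(2\pi\ii z+\pi\ii\tau/2)}
\bigl(\theta_3(z|\eta)/\theta_3(z+\tfrac\tau2|\eta)\bigr)^{m-1}.
$$
This operator multiplies the basis vector
$\theta_3(z|\eta)^{m-1}\theta_3(z|\frac\tau2)^{n-1-j}\theta_4(z|\frac\tau2)^j$ by $(-1)^j$.
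Relation \eqref{I} follows from
$$
\varphi_\alpha(z+\tfrac\tau2)=\epsilon_\alpha e^{2\pi\ii(g-\eta-\tau/2)}\varphi_\alpha(z),
\qquad r(z+\eta)=\kappa\,e^{2\pi\ii(g-\eta-\tau/2)}r(z).
$$
We write $\tilde E,\tilde I,\tilde\kappa$ for the same data for the second Sklyanin
algebra, with independent $\tilde n,\tilde m,\tilde k,\tilde\lambda$.

If one half of the double acts by zero, an irreducible representation is just an
irreducible representation of the other half. All the remaining ones are given by the
next theorem, which we prove by the method of Clifford theory.

\begin{theorem}\label{thm:irr}
Up to equivalence, the finite-dimensional irreducible representations of the elliptic
modular double in which neither half acts by zero are precisely
\begin{equation}\label{irr}
\bS^\alpha\mapsto\bS^\alpha|_E\otimes\tilde I\otimes J,\qquad
\tS^\beta\mapsto I\otimes\tS^\beta|_{\tilde E}\otimes\tilde J
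\qquad\text{on }\ E\otimes\tilde E\otimes\C^d .
\end{equation}
If $\kappa=\tilde\kappa$, then $d=1$ and $J=\tilde J=1$. If $\kappa\ne\tilde\kappa$, then
$d=2$ and $J,\tilde J$ are the Pauli matrices $\sigma_1,\sigma_3$.
\end{theorem}

\begin{proof}
Let $U$ be such a representation, and let $E\subset U$ be irreducible for the first half.
Then $U$ is the sum of the images of $E$ under the monomials in the $\tS^\beta$. By
\eqref{cross}, $E$ is not trivial, since otherwise the first half would act by zero. By
\eqref{cross} and \eqref{I}, each nonzero image is equivalent to $E$ with the generators
$\pm\bS^\alpha$. So $U=E\otimes U'$, and the first half acts by $\bS^\alpha\otimes J'$
with an involution $J'$.

The operator $(I\otimes1)\tS^\beta$ commutes with all $\bS^\alpha\otimes J'$ up to the
common sign $\kappa\epsilon_\beta$. Hence it commutes with their polynomials of even
degree, i.e., with $\End E\otimes1$. This gives
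$$
\tS^\beta=I\otimes T^\beta,\qquad T^\beta J'=\kappa\epsilon_\beta J'T^\beta .
$$
The $T^\beta$ represent the second Sklyanin algebra, and $U'$ is irreducible under the
$T^\beta$ and $J'$ together. Choose $\tilde E\subset U'$ irreducible for the $T^\beta$.
Then $U'=\tilde E+J'\tilde E$, and $\tilde E$ is not trivial. Repeating the argument
above, we obtain
$$
U'=\tilde E\otimes U'',\qquad T^\beta=\tS^\beta\otimes\tilde J,\qquad
J'=\tilde I\otimes J,\qquad J\tilde J=\kappa\tilde\kappa\,\tilde JJ,
$$
where the involutions $J,\tilde J$ act irreducibly on $U''$. If they commute, then
$\dim U''=1$ and their signs can be absorbed in $\lambda,\tilde\lambda$. If they
anticommute, they are equivalent to $\sigma_1,\sigma_3$.

Conversely, the operators \eqref{irr} satisfy \eqref{cross} because of \eqref{I}. The
algebra they generate contains $\End E\otimes\End\tilde E\otimes1$, and therefore also
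$1\otimes1\otimes J$ and $1\otimes1\otimes\tilde J$. So the representation is irreducible.
\end{proof}

Thus besides the representations of dimension $n\tilde n$ there is a second series, of
dimension $2n\tilde n$. Its simplest member is $\bS^0=\sigma_1$, $\tS^1=\sigma_3$, with
all other generators equal to zero.

\section{The inversion relation and the image}\label{sec:exact}

The generators do not preserve $\cH$, because their coefficients have poles. The proper
representation space is
$$
\cH_g=\{f\in\cH:\ \rho_a(f)=0\ \text{ for all }a\in\Sigma\},
$$
with $\rho_a$ as in \eqref{rho}. These conditions are a discrete version of the
reflection conditions of \cite[Sec.~3]{RR}.

\begin{lemma}\label{lem:Hg}
The space $\cH_g$ is invariant under the double. It contains every invariant space $W$
of even meromorphic functions whose poles all lie in one closed discrete subset of $\C^*$.
It is dense in the even continuous functions on $\T$.
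\end{lemma}

\begin{proof}
Fix $\omega=\pm p^{j/2}$, $j\in\Z$, and put
$r_k(f)=f(\omega q^{-k/2})-\mu^{jk}f(\omega q^{k/2})$ for $k\ge0$. On even functions,
$r_k$ is zero if $jk=0$ and is proportional to some $\rho_a$ otherwise. All $\rho_a$ occur
in this way. Let $f\in\cH$. Using $\varphi(\omega Z)=\mu^j\varphi(Z/\omega)$, we compute
\begin{align*}
\operatorname{Res}_\omega\Delta_\varphi f&=-\mu^{-j}\,r_1(f)\operatorname{Res}_\omega\varphi,\\
r_k(\Delta_\varphi f)&=\varphi(\omega q^{-k/2})\,r_{k-1}(f)
+\varphi(q^{k/2}/\omega)\,r_{k+1}(f),\qquad k\ge1 .
\end{align*}
The definition of $\cH_g$ is symmetric in $p$ and $q$, so these formulas show that it is
invariant. By induction on $k$, they also show that every invariant subspace of $\cH$
lies in $\cH_g$.

Near any point one can choose $\varphi_1,\varphi_2\in\cF$ such that the $2\times2$ matrix
with rows $(\varphi_i(Z),\varphi_i(Z^{-1}))$ has a holomorphic inverse. This is clear from
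\eqref{zeros} if $Z^2\notin p^\Z$. At $Z=\omega$, take $\varphi_1$ with a pole and
$\varphi_2$ regular and nonzero. Hence, if all functions in $W$ are regular at $Z$, they
are regular at $q^{\pm1/2}Z$, and similarly at $p^{\pm1/2}Z$. The set of poles is thus
stable under $\cG$. By \eqref{incomm} every $\cG$-orbit accumulates in $\C^*$, so this set
is empty and $W\subset\cH_g$.

For the density, order $\Sigma=\{a_1,a_2,\dots\}$ by nonincreasing modulus. Take an even
Laurent polynomial that vanishes at $a_l$ for $l<i$ and at $a_l^*$ for $l\le i$, and has a
prescribed value at $a_i$. After multiplication by $(Z^r+Z^{-r})/(a_i^r+a_i^{-r})$ with
large $r$, it is arbitrarily small for $|a_i|^{1/2}\le|Z|\le|a_i|^{-1/2}$. Starting from
any even Laurent polynomial, we can use such corrections to impose the conditions
$\rho_{a_i}=0$ one after another. The corrections can be chosen so that their sum
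converges in $\cH$ and is as small as we wish on $\T$.
\end{proof}

The following result parallels the structure of the principal series of
$\mathrm{SL}(2,\C)$ \cite{GGV}.

\begin{theorem}\label{thm:exact}
If $\pm g\notin\Lambda$, then $\M(g):\cH_g\to\cH_{-g}$ is a bijection with inverse $\M(-g)$.
If $g\in\Lambda$ and $s^2=q^np^m$, then the sequence
$$
0\longrightarrow V_{n,m}\longrightarrow\cH_g\xrightarrow{\ \M(g)\ }\cH_{-g}
\xrightarrow{\ \Mr(-g)\ }V_{n,m}\longrightarrow0
$$
is exact.
\end{theorem}

\begin{proof}
Let $-g\notin\Lambda$. By \eqref{inter}, the space $\M(g)\cH_g$ is invariant at spin $-g$.
By Lemma \ref{lem:cont}, its poles lie in a fixed closed discrete set. So
$\M(g)\cH_g\subset\cH_{-g}$ by Lemma \ref{lem:Hg}.

Let $\pm g\notin\Lambda$; we may assume that $\im g\ge0$. By \eqref{left},
$\M(g)\M(-g)=1$ on $\cH_{-g}$. Also, $\M(g)$ is injective on $\cH_g$. For $\im g=0$ this
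is Theorem \ref{thm:ker}(c). For $\im g>0$, a nonzero holomorphic zero mode has the form
$\Phi_u$ with $u$ reduced, and by Lemma \ref{lem:local} it does not lie in $\cH_g$. This
proves the first statement.

Now let $g\in\Lambda$. We have $V_{n,m}\subset\cH_g$ by Lemma \ref{lem:Hg}, and exactness
at $\cH_g$ is Theorem \ref{thm:ker}(a). The last map is onto by Theorem \ref{thm:ker}(d)
and the density in Lemma \ref{lem:Hg}. It remains to prove exactness at $\cH_{-g}$.

We first show that $\Mr(-g)\M(g)=0$ on $\cH_g$. We use the contiguous relation
\cite[Sec.~3]{DS2}
$$
\theta_l(z|\tfrac\tau2)\,\M(g'+\eta)=\M(g')\,D_l,\qquad l=3,4,
$$
where $D_l$ has the form \eqref{Delta} with the coefficient
$\mathrm{const}\cdot e^{-2\pi\ii z}\theta_l(z-g'|\frac\tau2)/\theta_1(2z|\tau)$. For
$v\in\Theta_2(p)$, the operator $vD_l$ lies in the span of the $\bS^\alpha(g'+\eta)$. The
functions $v\in\Theta_2(p)$ have no common zeros and satisfy $v(a^*)=q^{jk}v(a)$ when
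$a^2=p^jq^k$. Hence $D_l\cH_{g'+\eta}\subset\cH_{g'}$. Iterating this relation and its
partner, we find that for $v\in V_{n,m}$ and $f\in\cH_g$,
$$
v\,\M(g)f=\M(\eta+\tfrac\tau2)f_1\qquad\text{with some }f_1\in\cH .
$$
Here we used that a shift of the spin by $\frac12$ only changes the sign of the argument
of the test function. By \cite[Sec.~6]{DS2},
$$
[\M(\eta+\tfrac\tau2)f_1]\,d\nu=\mathrm{const}\cdot
(e^{\eta\partial_z}-e^{-\eta\partial_z})(e^{\tau\partial_z/2}-e^{-\tau\partial_z/2})f_1\,dz .
$$
The right-hand side has zero constant Fourier coefficient. So
$\int_\T v\,[\M(g)f]\,d\nu=0$, and Theorem \ref{thm:ker}(d) gives $\Mr(-g)\M(g)f=0$.

Conversely, let $h\in\cH_{-g}$ and $\Mr(-g)h=0$. Then $\M(-g')h$ has no pole at $g'=g$.
Denote its value there by $f_h\in\cM$. Passing to the limit in \eqref{left} gives
$\M(g)f_h=h$, so we only need to show that $f_h\in\cH_g$. Write
$\bS^\alpha(-g')h=\bS^\alpha(-g)h+(g'-g)h_1(g')$ with $h_1(g')\in\cM$. The residue of
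$\M(-g')$ at $g'=g$ is proportional to $\Mr(-g)$ and so has image $V_{n,m}$. The limit of
\eqref{inter} therefore gives
$$
\bS^\alpha(g)f_h\in f_{\bS^\alpha(-g)h}+V_{n,m},
$$
and similarly for $\tS^\alpha$. Thus the functions $f_h$ and $V_{n,m}$ together span an
invariant space. By Lemmas \ref{lem:cont} and \ref{lem:Hg} it lies in $\cH_g$.
\end{proof}

For $g\in\Lambda$ the identity $\Mr(-g)\M(g)=0$ was derived formally in
\cite[Sec.~8]{DS2}, and Theorem \ref{thm:exact} establishes it on $\cH_g$. The boundary
spins $n\eta$ and $m\tau/2$ are not exceptional. In particular, $\Gamma(q^n)\ne0$ and
$\M(n\eta)\M(-n\eta)=1$ for all $n\ge1$. This corrects the claim made there that
$\M(n\eta)\Mr(-n\eta)=0$ for $n>1$.

\section{Conclusion}

The kernel of the elliptic Fourier transformation is now known at every spin. Even
holomorphic zero modes of $\M(g)$ exist exactly at the points
$g=\frac N2\eta+\frac L4\tau+\frac k4$ with $N,L\ge2$ and $k\in\Z$. Only those on $\Lambda$
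carry a representation of the double, and only at $\pm g\in\Lambda$ does the intertwiner
fail to be an isomorphism of $\cH_g$ onto $\cH_{-g}$.

We have not treated commensurate $1,2\eta,\tau$. Some of the statements must change in
that case; for instance, $\dim V_{n,m}=n+m-1$ when $p=q$. We have also not classified the
indecomposable finite-dimensional representations. It would be interesting to know whether
the doubled series of Theorem \ref{thm:irr} leads to solutions of the Yang--Baxter equation
beyond those of \cite{CDS}, and to extend the classification to the second modular double
of \cite{spi08} and to the modular triple of \cite{MZ}.

\end{document}
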